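# A sharp threshold for the decoupling of eigenvalues in products of real, complex and quaternionic random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ipsen showed that, for fixed $N$ and $t\to\infty$, the eigenvalues of a product of $t$ Ginibre matrices of size $N$ become independent, with log-normal moduli and explicit phases. We determine exactly when this holds in total variation if the dimension and the rectangularity also grow. For square factors there is a cutoff at $t\sim(8/\beta)N\log N$, with a window of width $N$, and we find its profile for $\beta=1,2,4$. In the real case, the number of non-real conjugate pairs has a Poisson limit inside the window. The same profiles occur for non-Gaussian isotropic factors, and depend only on the gaps between Lyapunov exponents.

## 1. Results

### Setting

Let $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ for $\beta=1,2,4$. Let $N\ge2$, and let $K$ be the unitary group of $\mathbb F^N$. A random $N\times N$ matrix $X$ is *isotropic* if $UXV$ has the law of $X$ for all $U,V\in K$. We always assume that its log singular values are integrable and almost surely not all equal.

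Let $X_1,\dots,X_t$ be independent and isotropic, and put $Y=X_t\cdots X_1$. Let $P$ be the law of the unordered spectrum of $Y$. For $\beta=4$ we keep one eigenvalue from each conjugate pair, in the upper half-plane. For $\beta=1$, let $\mathcal N$ be the number of non-real conjugate pairs.

A *Ginibre factor with parameter* $\nu\in\mathbb Z_{\ge0}$ is $U(G^*G)^{1/2}$. Here $G$ is an $(N+\nu)\times N$ standard Gaussian matrix over $\mathbb F$, with $\mathbb E|G_{ab}|^2=1$, and $U$ is an independent Haar element of $K$. Products of these factors are the square form of the rectangular products in [1]; see [11]. The case $\nu=0$ is the square Ginibre matrix.

Throughout, $\theta_1,\dots,\theta_N$ are independent phases, independent of everything else. They are uniform on $\{0,\pi\}$ for $\beta=1$, uniform on $[0,2\pi)$ for $\beta=2$, and have density $\frac2\pi\sin^2\theta$ on $[0,\pi]$ for $\beta=4$.

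For Ginibre factors with parameters $\nu_i$, put $a_{k,i}=\beta(k+\nu_i)/2$. Let $Q^{\rm G}$ be the law of $\{e^{S_k'+i\theta_k}\}_{k\le N}$, where the $S'_k$ are independent Gaussians with mean $\frac12\sum_i(\log\frac2\beta+\psi(a_{k,i}))$ and variance $\frac14\sum_i\psi'(a_{k,i})$. This is Ipsen's permanental process, written with finite sums in place of limiting averages.

### Previous results

Ipsen [1], extending Akemann, Burda and Kieburg [2], showed that $P$ is asymptotically $Q^{\rm G}$ when $N$ is fixed, the $\nu_i$ are bounded and $t\to\infty$. The strongest related results I know are the following.

* **Fixed $N$.** Forrester [3] proved $\mathbb P(\mathcal N=0)\to1$ for real Ginibre factors. Reddy [4] extended this, and the central limit theorem for the log moduli, to i.i.d. isotropic factors.
* **Growing $N$, $\beta=2$.** Liu and Wang [7] found the local correlations in all regimes of $t/N$. In particular, each single ring of eigenvalues has Ipsen's limit when $t/N\to\infty$. Extreme eigenvalues are treated in [5, 6].
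* **Growing $N$, $\beta=1$.** Using exact formulas of Forrester and Ipsen [8], Akemann and Byun [9] found the mean and variance of the number of real eigenvalues for $t=\alpha N$.
* **Growing $N$, $\beta=4$.** Atacan, Aygün and Lee [10] found the local limits for fixed $t$.

For Ginibre factors and $\beta=2,4$, the moduli alone form a set of independent variables at every $t$ [12]. None of these results decides when Ipsen's description of the joint law holds in growing dimension. We show that $t/N\to\infty$ is not enough, and we find the exact condition.

### New results

Write $X=OL$, with $O\in K$ and $L$ lower triangular with positive diagonal, and put $S_k(X)=\log L_{kk}$. Thus $L_{kk}$ is the distance from column $k$ to the span of the later columns. Set
$$S_k=S_k(Y),\qquad u_k=S_{k+1}-S_k,\qquad g_k=\tfrac\beta4\,\mathbb Eu_k .$$
For i.i.d. factors with Lyapunov exponents $\mu_1<\dots<\mu_N$, one has $g_k=\frac\beta4t(\mu_{k+1}-\mu_k)$ [13]. For Ginibre factors,
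$$g_k=\frac\beta8\sum_{i=1}^t\big(\psi(a_{k+1,i})-\psi(a_{k,i})\big).\tag{1}$$
Define
$$\Lambda=\sum_{k=1}^{N-1}\lambda(g_k),\qquad 
\lambda(g)=\begin{cases}\frac12\operatorname{erfc}\sqrt g,&\beta=1,2,\\[2pt] \frac12e^{-g},&\beta=4.\end{cases}$$
The three profiles are
$$F_1(\Lambda)=1-e^{-\Lambda},\qquad F_2(\Lambda)=1-\mathbb E\min(1,W_\Lambda),\qquad F_4(\Lambda)=\operatorname{erf}\sqrt{\Lambda/8},$$
where
$$W_\Lambda=\prod_{j}\Big(1-\frac{\cos\phi_j}{\sqrt{1+x_j^2}}\Big).$$
Here $x_1<x_2<\cdots$ is a Poisson process of rate $2\Lambda$ on $(0,\infty)$, and the $\phi_j$ are independent uniform angles. With $F_\beta(\infty)=1$, each profile is continuous on $[0,\infty]$ (see Section 4 for $F_2$) and vanishes only at $0$.

**Theorem 1 (Ginibre factors).** Let $N,t,\nu_1,\dots,\nu_t$ vary in any way such that $N+\sum_i(N+\nu_i)^{-1}\to\infty$. Then
$$d_{\rm TV}(P,Q^{\rm G})=F_\beta(\Lambda)+o(1).$$
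In particular, Ipsen's approximation holds in total variation if and only if $\Lambda\to0$.

For $\beta=1$ we also have $\mathbb P(\mathcal N=0)=e^{-\Lambda}+o(1)$. If $\Lambda\to\Lambda_*<\infty$, then $\mathcal N\Rightarrow\mathrm{Poisson}(\Lambda_*)$.

**Corollary (square factors).** Let all $\nu_i=0$, let $N\to\infty$, and write
$$t=\frac{8N}\beta\big(\log N-b_\beta\log\log N+c_N\big),\qquad b_1=b_2=\tfrac32,\quad b_4=1 .$$
If $c_N\to c\in[-\infty,\infty]$, then
$$d_{\rm TV}(P,Q^{\rm G})\to\begin{cases}F_\beta\big(e^{-c}/(2\sqrt\pi)\big),&\beta=1,2,\\[2pt] \operatorname{erf}(e^{-c/2}/4),&\beta=4.\end{cases}$$
For $\beta=1$, the probability that all eigenvalues are real tends to $\exp\big(-e^{-c}/(2\sqrt\pi)\big)$.

For general factors, the decoupled model is the law $Q$ of the set of points $\xi_k=e^{S_k+i\theta_k}$. Its vector of log moduli is a random walk in $\mathbb R^N$ (Lemma 4), and its phases are independent.

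**Theorem 2 (universality).** Fix $\kappa<\infty$ and $v>0$. Suppose that, almost surely, each $X_i$ has condition number at most $\kappa$ and its log singular values have empirical variance at least $v$. Then, as $N\to\infty$, uniformly in $t$ and in the laws of the factors,
$$d_{\rm TV}(P,Q)=F_\beta(\Lambda)+o(1).$$
The statements about $\mathcal N$ in Theorem 1 also hold. Moreover $g_k\asymp t/N$ for all $k$, so the transition occurs at $t\asymp N\log N$.

Both theorems rest on one criterion. Put
$$u_{k,i}=S_{k+1}(X_i)-S_k(X_i),\qquad \delta_k=\sum_i\mathbb Eu_{k,i}^4,\qquad D_k=\mathbb Ee^{-\beta u_k/2}.$$

**Theorem 3.** Consider a sequence of isotropic products, with possibly empty sets $\mathcal G\subset\{1,\dots,N-1\}$ such that

(a) $\max_{k\in\mathcal G}\delta_k\to0$ and $\sum_{k\in\mathcal G}\lambda(g_k)\to\Lambda_*\in[0,\infty]$.

If $\Lambda_*<\infty$, assume also

(b) $\min_{k\in\mathcal G}g_k\to\infty$;

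(c) $\sum_{k\notin\mathcal G}D_k^{1/2}\to0$.

Then $d_{\rm TV}(P,Q)\to F_\beta(\Lambda_*)$. For $\beta=1$, $\mathbb P(\mathcal N=0)\to e^{-\Lambda_*}$, and $\mathcal N\Rightarrow\mathrm{Poisson}(\Lambda_*)$ if $\Lambda_*<\infty$.

Section 2 expresses $P$ exactly in terms of $Q$. Section 3 analyses the small gaps $u_k$. Sections 4 and 5 prove Theorem 3, and Sections 6 and 7 deduce the other results.

## 2. Exact identities

The additivity in the next lemma is Newman's [13]. The symmetry is a form of Harish-Chandra's Weyl invariance of spherical functions.

**Lemma 4.**

1. $S(Y)$ has the law of $\sum_iS(X_i)$.
2. The coordinates of $S(Y)$ are almost surely distinct.
3. The measure $\sigma(ds)=e^{-\beta\sum_k(k-1)s_k}\,\mathbb P(S\in ds)$ is invariant under permutations of the coordinates.

*Proof.* (1) Write $X_iO_{i-1}=O_iL_i$, with $O_0=I$. By isotropy the $L_i$ are independent, and each is distributed as the triangular factor of $X_i$. Also $Y=O_tL_t\cdots L_1$.

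(2) Condition on the earlier factors and on the singular values of $X_t$. Then $X_t^*X_t$ has a non-atomic law, and at most one of its values makes $Y^*Y$ scalar. So $Y$ has the law of $U\Sigma V$, with $U,V$ Haar and $\Sigma$ an independent non-scalar diagonal matrix. The function $S_j(\Sigma V)-S_l(\Sigma V)$ is real analytic in $V$. On each component of $K$ it is non-zero at some signed permutation matrix. Hence its zero set is null.

(3) Multiply $Y$ on the right by an independent Haar unitary acting on coordinates $k,k+1$. This preserves the law of $Y$, the sum $2c=S_k+S_{k+1}$, and all other $S_j$. Let $e^{c\pm r/2}$ be the singular values of the corresponding $2\times2$ diagonal block of $L$. After the multiplication,
$$e^{u_k}=be^r+(1-b)e^{-r},\qquad b\sim\mathrm{Beta}(\beta/2,\beta/2).\tag{2}$$
So the conditional density of $u_k$ on $(-r,r)$ is proportional to $e^{\beta u/2}(\cosh r-\cosh u)^{\beta/2-1}$. Multiplying by $e^{-\beta u/2}$ makes it even. This is the invariance of $\sigma$ under the transposition $(k,k+1)$. ∎

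Call indices *separated* if they differ pairwise by at least $2$. For separated $k_1,\dots,k_m$, part 3 shows that, given all the $|u_{k_j}|$, the signs are independent, with weights proportional to $e^{\pm\beta|u_{k_j}|/2}$. In particular
$$\mathbb Eu_k=\mathbb E\big[u_k\tanh(\beta u_k/2)\big],\qquad D_k=\mathbb E\operatorname{sech}(\beta u_k/2)\le1.\tag{3}$$
These facts also apply to each single factor.

Next, partition $\{1,\dots,N\}$ into consecutive blocks. Let $B$ be the group of invertible block lower triangular matrices, and let $M=K\cap B$. Then $\mathcal F=GL_N(\mathbb F)/B=K/M$ is a flag manifold. For $b\in B$ with diagonal blocks $b_1,b_2,\dots$, put
$$J(b)=\prod_{a<c}\big|{\det}_{\mathbb R}(x\mapsto x-b_axb_c^{-1})\big|.$$
The following coarea argument is that of Dedieu and Shub [14]; see [15] for real Grassmannians.

**Lemma 5.** Let $f\ge0$ be a Borel function on $B$, invariant under conjugation by $M$. Let $Y=OL$, and let $m$ be an independent Haar element of $M$. Then
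$$\mathbb E\sum_{VM\in\mathcal F\text{ fixed by }Y}f(V^{-1}YV)=\mathbb E\,[f(mL)J(mL)].$$

*Proof.* Give $K$ a bi-invariant metric and $\mathcal F$ the quotient metric. Each orbit map $K\to\mathcal F$ is then a Riemannian submersion. Fix an invertible $y$, and consider the manifold $\mathcal I=\{(U,x)\in K\times\mathcal F:Uyx=x\}$.

At a point of $\mathcal I$, let $A$ and $H$ be the derivatives of $Uyx$ in $U$ and in $x$. Since $AA^*=I$, the tangent space is the orthogonal sum
$$(\ker A\times0)\oplus\{(A^*(I-H)w,w):w\in T_x\mathcal F\}.$$
So the Jacobian of $\mathcal I\to K$, divided by the normal Jacobian of $\mathcal I\to\mathcal F$, is $|\det(I-H)|$.

If $x=VM$ and $yV=O'L'$, the fibre over $x$ consists of the matrices $U=VmO'^{-1}$ with $m\in M$. For these, $V^{-1}UyV=mL'$. The map $H$ is conjugate to the action of $b=mL'$ by conjugation on matrices modulo block lower triangular ones. This action is block triangular, with diagonal parts $x\mapsto b_axb_c^{-1}$ for $a<c$. Hence $|\det(I-H)|=J(mL')$.

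Apply the area and coarea formulas, and use $\operatorname{vol}K=\operatorname{vol}\mathcal F\cdot\operatorname{vol}M$. The Haar average over $U$ of the sum for $Uy$ equals the Haar average over $V,m$ of $f(mL')J(mL')$. Now put $y=Y$, take expectations and use isotropy. ∎

Let $\rho(z,w)=|z-w|^\beta$ for $\beta=1,2$, and $\rho(z,w)=|z-w|^2|z-\bar w|^2$ for $\beta=4$. Put
$$\Delta(z)=\prod_{j<l}\rho(z_j,z_l),\qquad 
\mathcal L(z)=\frac{\Delta(z)}{\operatorname{per}\big[|z_k|^{\beta(j-1)}\big]_{j,k}} .$$
Let $\Omega$ be the set of spectra with distinct moduli. By Lemma 4, $Q(\Omega)=1$. For $\beta=2$ and matrices with a density, the next formula also follows from Kieburg and Kösters [16].

**Proposition 6.** On $\Omega$ we have $dP=\mathcal L\,dQ$. Hence
$$d_{\rm TV}(P,Q)=1-\mathbb E\min(1,\mathcal L(\xi)).\tag{4}$$
For $\beta=1$, this equals $\mathbb P(\mathcal N>0)$.

*Proof.* A matrix has spectrum in $\Omega$ exactly when it fixes a complete flag for which the diagonal moduli strictly increase. That flag is unique, since its members are spectral subspaces.

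Use Lemma 5 with blocks of size one. The diagonal entries of $m$ are uniform unit scalars, so the spectrum of $mL$ is distributed as $\xi$. Also
$$J(mL)=\Delta(\xi)\,e^{-\beta\sum(k-1)S_k}.$$
For $\beta=4$, this follows by conjugating the diagonal entries into $\mathbb C$ and writing $\mathbb H=\mathbb C\oplus\mathbb C\mathbf j$. Thus, for symmetric $f\ge0$,
$$\int_\Omega f\,dP=\int_{s_1<\dots<s_N}\mathbb E_\theta[f\Delta]\,d\sigma=\frac1{N!}\int\mathbb E_\theta[f\Delta]\,d\sigma.\tag{5}$$
The symmetry of $\sigma$ also gives
$$\int f\,dQ=\frac1{N!}\int\mathbb E_\theta[f]\operatorname{per}[e^{\beta(j-1)s_k}]\,d\sigma .$$
This proves the first claim and (4).

Let $\beta=1$. Then $\mathcal L\le1$, because $\Delta$ is the modulus of a Vandermonde determinant. So (4) equals $1-P(\Omega)$. By Lemmas 4(2) and 5, almost surely no invariant complete flag has two equal diagonal moduli. Hence $P(\Omega)=\mathbb P(\mathcal N=0)$. ∎

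Interactions beyond nearest neighbours are controlled by
$$Z=\sum_{l-j\ge2}e^{-(S_l-S_j)}.$$
Put $h(z,w)=\rho(z,w)/(|z|^\beta+|w|^\beta)$ and $h_k=h(\xi_k,\xi_{k+1})$.

**Lemma 7.** If $Z\le1/4$, then $\mathcal L(\xi)=(1+O(Z))\prod_kh_k$, with an absolute implied constant.

*Proof.* Form a random tournament in which, independently for each pair, $j$ beats $l$ with probability $|\xi_j|^\beta/(|\xi_j|^\beta+|\xi_l|^\beta)$. It is transitive with probability
$$\tau=\operatorname{per}\big[|\xi_k|^{\beta(j-1)}\big]\Big/\prod_{j<l}\big(|\xi_j|^\beta+|\xi_l|^\beta\big).$$
A win of $j$ over $l>j$ has probability at most $e^{-(S_l-S_j)}$. If such wins occur only on disjoint pairs $(k,k+1)$, the tournament is transitive. A union bound gives $1-2Z\le\tau\le1$.

Finally, $\mathcal L=\tau^{-1}\prod_{j<l}h(\xi_j,\xi_l)$, and $|h(\xi_j,\xi_l)-1|\le Ce^{-|S_l-S_j|}$. ∎

**Proposition 8.** Let $\beta=1$, and let $\mathcal D=\{k:u_k<0\}$. The total variation distance between the laws of $\mathcal N$ and $|\mathcal D|$ is at most $\mathbb E\min(1,4Z)$.

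*Proof.* For $N=2$, formula (5) gives, with $\epsilon$ a uniform sign,
$$\mathbb P(\mathcal N=0)=\mathbb E[1_{u_1>0}(1-\epsilon e^{-u_1})]=\mathbb P(u_1>0).\tag{6}$$

For general $N$, fix a separated set $I$. Take the blocks $\{k,k+1\}$ for $k\in I$, and singletons otherwise. Let $E_I$ be the event that $Y$ fixes a flag of this type in which every $2\times2$ block has non-real eigenvalues and the moduli strictly increase from block to block. Such a flag is unique, so Lemma 5 computes $\mathbb P(E_I)$. The events $E_I$ are disjoint, and $\mathcal N=|I|$ on $E_I$.

Let $\bar S_j$ be the average of $S$ over the block containing $j$. Let $\mathcal O$ be the event that these averages strictly increase from block to block. Let $\bar Z$ be the sum of $e^{\bar S_j-\bar S_l}$ over $j<l$ in different blocks, omitting neighbouring singletons.

The Jacobian $J(mL)$ is the product of $|1-\zeta/\zeta'|$, over eigenvalues $\zeta$ of an earlier block and $\zeta'$ of a later one. So on $\mathcal O$, when the $2\times2$ blocks have non-real eigenvalues,
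$$J(mL)\ge(1-\bar Z)_+\prod_{j,\,j+1\text{ singletons}}\big(1-m_{jj}m_{j+1,j+1}e^{-u_j}\big).$$
The last product has average $1$ over the signs $m_{jj}$.

Condition on the singular values of all diagonal blocks of $L$. These determine $\mathcal O$ and $\bar Z$. Since the law of $Y$ is right invariant under $M$, the $2\times2$ blocks of $mL$ are conditionally independent isotropic matrices. By (6), they all have non-real eigenvalues with the same conditional probability as the event $I\subset\mathcal D$. Therefore
$$\mathbb P(E_I)\ge\mathbb E\big[1_{\mathcal O}(1-\bar Z)_+1_{I\subset\mathcal D}\big].$$

Suppose $\mathcal D=I$. Let $j\in A$ and $l\in A'$, where the block $A$ precedes $A'$. Then $\bar S_j-\bar S_l\le S_{\min A}-S_{\max A'}$, and so $\bar Z\le4Z$. If also $4Z<1$, then $\mathcal O$ holds. Hence
$$\mathbb P(E_I)\ge\mathbb E[(1-4Z)_+1_{\mathcal D=I}].$$
When $Z<1$, the set $\mathcal D$ is separated. Summing over $I$ gives $\mathbb P(\mathcal N=n)\ge\mathbb E[(1-4Z)_+1_{|\mathcal D|=n}]$ for all $n$, which proves the claim. ∎

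## 3. Small gaps

In this section we assume (a) and (b) with $\Lambda_*<\infty$, but not (c). All indices lie in $\mathcal G$. Put
$$q_k=e^{-u_k},\qquad p_k=\frac{\beta e^{-g_k}}{4\sqrt{\pi g_k}}.$$
Since $\operatorname{erfc}\sqrt g\sim e^{-g}/\sqrt{\pi g}$, we have $\max p_k\to0$ and
$$\sum p_k\to\begin{cases}\beta\Lambda_*/2,&\beta=1,2,\\0,&\beta=4,\end{cases}\qquad\quad\sum e^{-3g_k/2}\to0.\tag{7}$$

**Lemma 9.** Fix $m$ and a finite union $A$ of bounded intervals. Uniformly over separated $k_1,\dots,k_m$,
$$\mathbb P(u_{k_1},\dots,u_{k_m}\in A)=\Big[\Big(\int_Ae^{\beta x/2}dx\Big)^m+o(1)\Big]\prod_jp_{k_j}.\tag{8}$$
Moreover, eventually and uniformly in $k$ and $x\in\mathbb R$,
$$\mathbb P(x\le u_k\le x+1)\le Cp_ke^{\beta x/2},\tag{9}$$
$$\mathbb Ee^{-\beta(u_k+u_{k+1})/2}\le Ce^{-\frac32(g_k+g_{k+1})}.\tag{10}$$

*Proof.* Let $\mu$ be the law of $(u_{k_j})_j$, weighted by $e^{-\frac\beta2\sum_jx_j}$. It is invariant under sign changes of the coordinates. By Lemma 4,
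$$\hat\mu(y)=\prod_{i=1}^t\mathbb E\prod_{j=1}^m\frac{\cos(y_ju_{k_j,i})}{\cosh(\beta u_{k_j,i}/2)} .$$
For $y$ in a compact set and all real $u$,
$$\frac{\cos yu}{\cosh(\beta u/2)}=1-\Big(\frac\beta4+\frac{y^2}\beta\Big)u\tanh\frac{\beta u}2+O(u^4).$$
The left side has modulus at most $1$ and equals $1+O(u^2)$. By (3), the $i$th expectation is therefore
$$1-\sum_j\Big(\frac\beta4+\frac{y_j^2}\beta\Big)\mathbb Eu_{k_j,i}+O\Big(\sum_j\mathbb Eu_{k_j,i}^4\Big).$$
Equation (3) also gives $(\mathbb Eu_{k,i})^2\le C\,\mathbb Eu_{k,i}^4$. Taking logarithms and using (a), we get, locally uniformly in $y$,
$$\hat\mu(y)=(1+o(1))\exp\Big(-\sum_jg_{k_j}(1+4y_j^2/\beta^2)\Big).\tag{11}$$

We now use the standard test function argument for local limit theorems [17]. The exponential in (11), divided by $(2\pi)^m\prod p_{k_j}$, is a Gaussian probability density. By (b), it concentrates at $0$. Fourier inversion thus gives
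$$\Big(\prod_jp_{k_j}\Big)^{-1}\int f\,d\mu\to\int f\,dx$$
for every continuous integrable $f$ whose Fourier transform has compact support.

Apply this to $f(x)=w(x)e^{i\langle y,x\rangle}$, where
$$w(x)=\prod_j\frac{\sin^2x_j+\sin^2(\sqrt2x_j)}{x_j^2}>0 .$$
By Lévy's continuity theorem, $w\mu/\prod p_{k_j}$ converges weakly to $w\,dx$. So $\mu/\prod p_{k_j}$ converges vaguely to Lebesgue measure. This holds along every sequence of separated tuples, which proves (8).

For $m=1$, translating $w$ does not change $|\hat w|$. Hence $\int w(u-x)\,\mu(du)\le Cp_k$ for all $x$, which proves (9).

For (10), consider a single factor $X_i$ and put $V=u_{k,i}+u_{k+1,i}$. Condition on the unordered triple $\{S_k(X_i),S_{k+1}(X_i),S_{k+2}(X_i)\}$, and let $d_1,d_2,d_3$ be its pairwise distances. By Lemma 4, the six orderings have weights proportional to $e^{\beta V}$. So the conditional means of $e^{-\beta V/2}$ and of $V$ are
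$$\frac{\sum\cosh(\beta d_j/2)}{\sum\cosh(\beta d_j)}\qquad\text{and}\qquad\frac{\sum d_j\sinh(\beta d_j)}{\sum\cosh(\beta d_j)}.$$
The first equals $1-\frac{3\beta}8\cdot(\text{the second})+O(\max d_j^4)$. This follows from Taylor expansion when $\max d_j\le1$, and is immediate otherwise. Consequently
$$\mathbb Ee^{-\beta V/2}\le\exp\Big(-\tfrac{3\beta}8\mathbb EV+C\,\mathbb E(u_{k,i}^4+u_{k+1,i}^4)\Big).$$
Multiplying over $i$ gives (10). ∎

**Proposition 10.** With all indices restricted to $\mathcal G$:

1. $\max q_k$ is tight, and $\sum q_kq_{k+1}\to0$ in probability.
2. For $\beta=1,2$, the point process $\{u_k\}$ converges in law, in the vague topology, to a Poisson process of intensity $\frac\beta2\Lambda_*e^{\beta x/2}dx$. The number of negative $u_k$ converges in law to $\mathrm{Poisson}(\Lambda_*)$.
3. For $\beta=4$, $\max q_k\to0$ and $\sum q_k^2\to\Lambda_*$ in probability.

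*Proof.* (1) Tightness follows from (7) and (9). Let $s=\min(1,\beta/2)$. By (10) and Jensen's inequality, $\mathbb E(q_kq_{k+1})^s\le Ce^{-\frac34(g_k+g_{k+1})}$. The sum of these bounds tends to $0$ by (7). Since $s\le1$, the claim follows.

(2) Fix $A$ as in Lemma 9. Let $R$ count the indices with $u_k\in A$, and let $R_m$ count the separated $m$-sets of such indices. By (7) and (8),
$$\mathbb ER_m\to\frac1{m!}\Big(\frac\beta2\Lambda_*\int_Ae^{\beta x/2}dx\Big)^m.$$
Indices of one parity are separated, so $R_m\ge\binom{\lceil R/2\rceil}m$. Hence every moment of $R$ is bounded. By part 1, $R_m=\binom Rm$ with probability tending to $1$. So $\mathbb E\binom Rm$ has the same limit, and $R$ is asymptotically Poisson.

Kallenberg's criterion (convergence of means and of avoidance probabilities) gives convergence of the process. By (9), the expected number of points below $-r$ is $O(e^{-\beta r/2})$. This gives the statement about negative gaps.

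(3) Since $\sum p_k\to0$, (9) shows that $\min u_k\to\infty$ in probability. Put $H_k=q_k^21_{u_k>0}$. The sign symmetry of $\mu$ and (11) at $y=0$ give, uniformly,
$$\mathbb EH_k\sim\tfrac12e^{-g_k},\qquad\mathbb EH_kH_l\sim\tfrac14e^{-g_k-g_l}\quad(|k-l|\ge2).$$
By (9), $\sum\mathbb EH_k^2\le C\sum p_k\to0$. By (10), $\sum\mathbb EH_kH_{k+1}\to0$. So $\sum H_k$ has mean tending to $\Lambda_*$ and variance tending to $0$. ∎

## 4. Proof of Theorem 3 when $\Lambda_*<\infty$

With $s=\min(1,\beta/2)$, we have $\mathbb Eq_k^s\le D_k^{1/2}$. So (c) gives $\sum_{k\notin\mathcal G}q_k\to0$ in probability.

Now let indices range over $1,\dots,N-1$. By Proposition 10(1), $q_*=\max q_k$ is tight, and $Z_2=\sum q_kq_{k+1}\to0$ in probability. Each term of $Z$ is a product of at least two consecutive $q_k$. Grouping these in pairs gives
$$Z\le(1+q_*)\sum_{n\ge1}Z_2^n\to0\quad\text{in probability.}$$

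**The case $\beta=1$.** Propositions 8 and 10(2) give $\mathcal N\Rightarrow\mathrm{Poisson}(\Lambda_*)$. Proposition 6 then gives the limit of the distance.

For $\beta=2,4$, recall that $|h_k-1|\le Cq_k$. By (4) and Lemma 7, it suffices to find the limit law of $W=\prod_{k\in\mathcal G}h_k$.

**The case $\beta=2$.** Here
$$h_k=1-\frac{\cos\phi_k}{\cosh u_k},$$
where the $\phi_k=\theta_{k+1}-\theta_k$ are independent uniform angles. Let $W^{(r)}$ be the product over those $k\in\mathcal G$ with $|u_k|\le r$. Given $S$, the factors are independent and non-negative, with mean $1$. Hence
$$\mathbb E\big[|W-W^{(r)}|\,\big|\,S\big]\le\Big(\exp\Big(\tfrac12\sum_{k\in\mathcal G,\ |u_k|>r}\operatorname{sech}^2u_k\Big)-1\Big)^{1/2}.$$
By (9), the inner sum has expectation $O(e^{-r})$.

The map $u\mapsto\sinh|u|$ sends the intensity $\Lambda_*e^udu$ to $2\Lambda_*\,dx$ on $(0,\infty)$. By Proposition 10(2), $W^{(r)}$ therefore converges in law to the part of $W_{\Lambda_*}$ with $x_j\le\sinh r$.

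The partial products of $W_\Lambda$ over $x_j\le x$ form a martingale in $x$, with second moment $e^{\Lambda\arctan x}$. So they converge in $L^2$, uniformly for bounded $\Lambda$. Letting $r\to\infty$ gives $W\Rightarrow W_{\Lambda_*}$, as required.

This uniform convergence also shows that $F_2$ is continuous on $[0,\infty)$. By Fatou's lemma and the Poisson product formula, $\mathbb E\sqrt{W_\Lambda}\le e^{-c\Lambda}$ for some $c>0$. So $F_2(\Lambda)\to1$ as $\Lambda\to\infty$.

**The case $\beta=4$.** The variables $\chi_k=2\cos\theta_k$ are independent and bounded, with mean $0$ and variance $1$. We have
$$h_k=\frac{\big(1-2q_k\cos(\theta_k-\theta_{k+1})+q_k^2\big)\big(1-2q_k\cos(\theta_k+\theta_{k+1})+q_k^2\big)}{1+q_k^4}.$$
For $q_k\le1/2$, this gives
$$\log h_k=-q_k\chi_k\chi_{k+1}+q_k^2\big(\chi_k^2+\chi_{k+1}^2-2-\tfrac12\chi_k^2\chi_{k+1}^2\big)+O(q_k^3).$$
Condition on $S$, sum over $k\in\mathcal G$, and use Proposition 10(3).

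* The first terms are martingale differences of size at most $4q_*\to0$. Their predictable variance is $\sum q_k^2\chi_k^2$, which tends to $\Lambda_*$ in probability.
* The sum of the second terms has mean $-\frac12\sum q_k^2$ and variance $O(\sum q_k^4)\to0$.
* The sum of the errors tends to $0$.

By the martingale central limit theorem, $\log W$ converges to a Gaussian with mean $-\Lambda_*/2$ and variance $\Lambda_*$. A Gaussian integral now gives $1-\mathbb E\min(1,W)\to\operatorname{erf}\sqrt{\Lambda_*/8}$. ∎

## 5. Proof of Theorem 3 when $\Lambda_*=\infty$

We use the quadratic case of an inequality of Razborov and Viola [18]:

> Suppose a multilinear quadratic polynomial in independent uniform signs contains $n$ degree-two monomials on disjoint pairs of variables, each with coefficient of modulus at least $1$. Then it lies in any given open unit interval with probability at most $Cn^{-1/16}$, where $C$ is absolute.

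**Lemma 11.** Let $Q'$ be the law of the set of points $\xi'_k=e^{S'_k+i\theta_k}$, where the $S'_k$ are almost surely distinct. Suppose that on $\Omega$ the density $\ell=dP/dQ'$ exists and equals $\Delta$ times a positive function of the moduli. If
$$\Theta=\sum_ke^{-2|S'_{k+1}-S'_k|}\to\infty\quad\text{in probability},$$
then $d_{\rm TV}(P,Q')\to1$.

*Proof.* Multiply the $\xi'_k$ by independent uniform signs $\epsilon_k$. This preserves their law. (For $\beta=4$ we identify conjugates, which does not affect $\Delta$.) Given $\xi'$,
$$\log\ell=\text{const}+\sum_{j<l}b_{jl}\epsilon_j\epsilon_l,\qquad b_{jl}=\frac12\log\frac{\rho(\xi'_j,\xi'_l)}{\rho(\xi'_j,-\xi'_l)}.$$
For $0<q<1$ and $|\phi|\le\pi/3$,
$$\log\frac{|1+qe^{i\phi}|}{|1-qe^{i\phi}|}=\operatorname{artanh}\frac{2q\cos\phi}{1+q^2}\ge\frac q2 .$$
So $|b_{k,k+1}|\ge\frac14e^{-|S'_{k+1}-S'_k|}$ whenever $\theta_k,\theta_{k+1}\in[0,\pi/6]$. These events have a fixed positive probability, and they are independent for $k$ of one parity.

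Given $S'$, choose the parity that contributes more to $\Theta$. By Chebyshev's inequality, the sum of $\min(1,b_{k,k+1}^2)$ over that parity tends to infinity in probability. Given $\xi'$, we can therefore choose disjoint sets $A_1,\dots,A_n$ of indices of that parity, with $\sum_{k\in A_a}b_{k,k+1}^2\ge1$ for each $a$, where $n\to\infty$ in probability.

Multiply the $\epsilon_j$ with $j\in A_a$ by a further independent sign $\eta_a$, and those with $j\in A_a+1$ by another sign $\eta'_a$. Again the law is unchanged. The coefficient of $\eta_a\eta'_a$ in $\log\ell$ is
$$c_a=\sum_{j\in A_a,\ l\in A_a+1}b_{jl}\epsilon_j\epsilon_l .$$
Given $\xi'$, the $c_a$ are independent and $\mathbb Ec_a^2\ge1$. Bonami's inequality gives $\mathbb Ec_a^4\le81(\mathbb Ec_a^2)^2$. By the Paley–Zygmund inequality, $\mathbb P(|c_a|\ge\frac12)$ is bounded below by an absolute positive constant. So the number of $a$ with $|c_a|\ge\frac12$ tends to infinity in probability.

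Apply the Razborov–Viola inequality to $2\log\ell$, as a polynomial in $\eta,\eta'$. It gives $Q'(|\log\ell|\le r)\to0$ for every fixed $r$. Markov's inequality gives $Q'(\ell>e^r)\le e^{-r}$. Hence
$$1-d_{\rm TV}(P,Q')=\mathbb E_{Q'}\min(1,\ell)\le2e^{-r}+o(1).$$
Let $r\to\infty$. ∎

We record one sufficient condition for $\Theta\to\infty$. For any non-empty set $A$ of indices, Jensen's inequality gives
$$\Theta\ge|A|\exp\Big(-\frac2{|A|}\sum_{k\in A}|S'_{k+1}-S'_k|\Big).\tag{12}$$
So it suffices that $|A|\to\infty$ while $\mathbb E|S'_{k+1}-S'_k|$ stays uniformly bounded on $A$.

Now take $S'=S$. By Proposition 6 and Lemma 11, it remains to show that $\Theta\to\infty$ in probability. Passing to subsequences, there are two cases.

*Case 1: for some $b$, the number of $k$ with $g_k\le b$ tends to infinity.* By (3), $\mathbb E|u_k|\le\mathbb Eu_k+C$. So (12) applies.

*Case 2: this number is bounded for every $b$.* Then, for some $b$ tending slowly to infinity, the sum of $\lambda(g_k)$ over $k\in\mathcal G$ with $g_k>b$ still diverges. Its terms tend to $0$ uniformly. So for any finite $\Lambda'$ there are subsets $\mathcal G'\subset\mathcal G$ satisfying (a) and (b) with limit $\Lambda'$.

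Apply Proposition 10 to $\mathcal G'$. For $\beta=1,2$, the number of $k\in\mathcal G'$ with $|u_k|\le1$ is asymptotically Poisson with mean at least $\Lambda'$. For $\beta=4$, we get $\Theta\ge\Lambda'-o(1)$ in probability. Since $\Lambda'$ is arbitrary, $\Theta\to\infty$ in probability.

This completes the proof of Theorem 3. ∎

## 6. Ginibre factors

By Gram–Schmidt, the variables $e^{2S_k(X_i)}$ are independent, and distributed as $\frac2\beta$ times a Gamma variable of shape $a_{k,i}$. This gives (1), which we use to define $g_k$ for all $k\ge1$.

Put $T_k=\sum_i(k+\nu_i)^{-1}$. The cumulants of a log-Gamma variable of shape $a$ are the $\psi^{(n)}(a)$. For each fixed $n\ge1$, we have $|\psi^{(n)}(a)|\asymp a^{-n}$ on $a\ge\frac12$. Together with the concavity of $\psi$, this gives
$$g_k\text{ is decreasing in }k,\qquad g_k\asymp T_k\asymp\operatorname{Var}S_k,\qquad\delta_k\le Cg_k/k.\tag{13}$$
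Since $\psi'$ decreases,
$$D_k=\prod_i\frac{\Gamma(a_{k,i}+\beta/4)^2}{\Gamma(a_{k,i})\Gamma(a_{k,i}+\beta/2)}\le\exp\Big(-\frac{\beta^2}{16}\sum_i\psi'(a_{k+1,i})\Big)\le e^{-g_{k+1}}.\tag{14}$$

**Lemma 12.** $d_{\rm TV}(Q,Q^{\rm G})\le CT_N^{-1/2}$.

*Proof.* By the product formula for $\Gamma$, a centred log-Gamma variable of shape $a$ has the law of $\sum_{n\ge0}(1-E_n)/(a+n)$, where the $E_n$ are independent standard exponentials. So the standardised $S_k$ has the form $\sum_jc_j(1-E_j)$, with $c_j>0$, $\sum c_j^2=1$ and
$$\gamma_k:=\sum_jc_j^3\le C\,\frac{\sum_i(k+\nu_i)^{-2}}{T_k^{3/2}}\le C\,\frac{T_k-T_{k+1}}{T_k^{3/2}}.$$

We claim that its total variation distance from the standard Gaussian is at most $C\gamma_k$. We may assume that all $c_j^2\le1/3$, since otherwise $\gamma_k\ge3^{-3/2}$. The characteristic function $\varphi(y)=\prod_je^{ic_jy}/(1+ic_jy)$ then satisfies
$$|\varphi(y)|^2\le(1+y^2/3)^{-3},\qquad|\varphi'(y)+y\varphi(y)|\le\gamma_ky^2|\varphi(y)|.$$
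By Plancherel's theorem, the density $p$ satisfies $\|p'+xp\|_2\le C\gamma_k$.

Let $A$ be a Borel set, with standard Gaussian measure $\Phi(A)$. The bounded solution of Stein's equation $f'-xf=1_A-\Phi(A)$ satisfies
$$|f(x)|\le e^{x^2/2}\int_{|x|}^\infty e^{-s^2/2}ds\le\frac C{1+|x|}.$$
Integrating by parts,
$$\Big|\int_Ap-\Phi(A)\Big|=\Big|\int f\,(p'+xp)\Big|\le C\gamma_k .$$
This proves the claim. The $S_k$ are independent, so
$$d_{\rm TV}(Q,Q^{\rm G})\le C\sum_{k\le N}\gamma_k\le C\int_{T_{N+1}}^\infty x^{-3/2}dx\le CT_N^{-1/2}.\qquad∎$$

**Proof of Theorem 1.** Pass to a subsequence along which $N$, $T_N$ and $\Lambda$ have limits, possibly infinite. We first verify the hypotheses of Theorem 3 with $\Lambda_*=\lim\Lambda$.

If $N$ is bounded, then $T_N\to\infty$. So all $g_k\to\infty$, and $\mathcal G=\emptyset$ works by (14).

If $N\to\infty$, take
$$\mathcal G=\{k:\ N^{1/3}\le k<N,\ \ g_k\le\log^2N\}.$$
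By (13), $\max_{\mathcal G}\delta_k\to0$. Since $\lambda(g_k)$ increases with $k$, the indices below $N^{1/3}$ carry a fraction $O(N^{-2/3})$ of $\Lambda$. The indices with $g_k>\log^2N$ contribute $o(1)$ to $\Lambda$. This proves (a).

Suppose now that $\Lambda$ is bounded. For $k\le N/2$, monotonicity gives $\lambda(g_k)\le C/N$, and so $g_k\ge(1-o(1))\log N$. Since $T_N\asymp T_{\lfloor N/2\rfloor}$, condition (b) follows. By (13) and (14),
$$\sum_{k\notin\mathcal G}D_k^{1/2}\le N^{1/3-1/2+o(1)}+Ne^{-c\log^2N}\to0,$$
which is (c).

Theorem 3 now gives the statements about $\mathcal N$, and $d_{\rm TV}(P,Q)=F_\beta(\Lambda)+o(1)$. If $T_N\to\infty$, Lemma 12 lets us replace $Q$ by $Q^{\rm G}$.

If $T_N$ is bounded, then $N\to\infty$, and $\Lambda\to\infty$ by (13). The density $dQ/dQ^{\rm G}$ is a positive function of the moduli. For $k\ge N/2$, the Gaussian gaps $S'_{k+1}-S'_k$ have bounded means and variances. By (12) and Lemma 11, $d_{\rm TV}(P,Q^{\rm G})\to1=F_\beta(\infty)$. ∎

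**Proof of the Corollary.** First let $c$ be finite, and put $x=\beta t/(8N)\sim\log N$. By (1), $g_k=\frac{\beta t}8(k^{-1}+O(k^{-2}))$. Hence
$$g_{N-j}=x+xj/N+o(1)\qquad\text{uniformly for }1\le j\le Nx^{-2/3}.$$
By monotonicity, the larger $j$ contribute $O(N\lambda(x)e^{-x^{1/3}})$ to $\Lambda$. Summing a geometric series gives
$$\Lambda\sim\frac{N\lambda(x)}x\sim\begin{cases}Ne^{-x}/(2\sqrt\pi\,x^{3/2}),&\beta=1,2,\\[2pt] Ne^{-x}/(2x),&\beta=4.\end{cases}$$
These tend to $e^{-c}/(2\sqrt\pi)$ and $e^{-c}/2$ respectively. The cases $c=\pm\infty$ follow because $\Lambda$ decreases with $t$. ∎

## 7. Proof of Theorem 2

In this section, constants depend on $\kappa$ and $v$. We first show that, for every $k$ and $i$,
$$\mathbb Eu_{k,i}\asymp1/N,\qquad\mathbb Eu_{k,i}^4\le C/N^2.\tag{15}$$
Condition on the singular values $\Sigma$ of $X=X_i=OL$, and rescale them to lie in $[1,\kappa]$.

**The mean.** For a Hermitian matrix $H$ of size $n\ge2$, let $\operatorname{var}H$ be the empirical variance of its eigenvalues. The traceless Hermitian matrices form an irreducible real representation of the unitary group, of dimension $\asymp n^2$. So if the law of $H$ is conjugation invariant, Schur's lemma gives
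$$\mathbb E|H_{12}|^2\asymp n^{-1}\,\mathbb E\operatorname{var}H.\tag{16}$$

Put $A=X^*X$ and $n=k+1$. Let $L_n$ be the upper left $n\times n$ corner of $L$, and put $A_n=L_n^*L_n$. Then $A_n^{-1}$ is the upper left corner of $A^{-1}$. The lower right $2\times2$ corner of $A_n$ is $R^*R$, where $R$ is the diagonal block of $L$ on $\{k,k+1\}$.

So $A$, $A_n$ and $R^*R$ have conjugation invariant laws, and their spectra lie in $[1,\kappa^2]$. On such matrices, inversion changes $\operatorname{var}$ by a bounded factor.

By (2) and the symmetry $b\leftrightarrow1-b$,
$$\mathbb E[u_{k,i}\mid r]=\tfrac12\mathbb E_b\log\big(1+4b(1-b)\sinh^2r\big)\asymp r^2\asymp\operatorname{var}(R^*R).$$
Repeated use of (16) now gives
$$\mathbb Eu_{k,i}\asymp\mathbb E|(A_n)_{12}|^2\asymp\frac{\mathbb E\operatorname{var}A_n}n\asymp\frac{\mathbb E\operatorname{var}A_n^{-1}}n\asymp\mathbb E|(A^{-1})_{12}|^2\asymp\frac{\operatorname{var}A^{-1}}N\asymp\frac1N.$$

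**The fourth moment.** We have
$$e^{S_k(\Sigma V)}=\min\{|\Sigma Vx|:\ x_k=1,\ x_j=0\text{ for }j<k\},$$
and $|\Sigma Vx|\le(1+\kappa\|V-V'\|)\,|\Sigma V'x|$. So $S_k(\Sigma V)$ is $\kappa$-Lipschitz in $V$.

It is unchanged when a column of $V$ is multiplied by a unit scalar. We may therefore take $V$ to be Haar on $SO(N)$, $SU(N)$ or $Sp(N)$. On these groups, for $N\ge3$, every function $f$ that is $1$-Lipschitz in Hilbert–Schmidt norm satisfies $\mathbb P(|f-\mathbb Ef|>x)\le2e^{-cNx^2}$ [19]. Together with the bound on the mean, this proves (15).

**Conclusion.** By (15), $g_k\asymp t/N$ and $\delta_k\le Ct/N^2$. Take any sequence of models with $N\to\infty$. Pass to a subsequence along which $\Lambda$ converges in $[0,\infty]$ and one of the following cases holds throughout.

If $t\le N^{3/2}$, let $\mathcal G$ contain all indices. Conditions (a) and (c) hold. If $\Lambda$ is bounded, then $t/N\to\infty$, which gives (b).

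If $t>N^{3/2}$, then $\Lambda\to0$, and we take $\mathcal G=\emptyset$. Since $|u_{k,i}|\le\log\kappa$, (3) gives $\mathbb Ee^{-\beta u_{k,i}/2}\le1-c\,\mathbb Eu_{k,i}$. Hence $D_k\le e^{-c\sqrt N}$, which gives (c).

In both cases Theorem 3 applies and proves Theorem 2. ∎
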